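\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ipg}[thm]{}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\D}{\mathscr{D}}
\newcommand{\Rep}{\mathscr{D}\text{-}\mathsf{Rep}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\Mon}{\mathsf{Mon}}
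\newcommand{\Epi}{\mathsf{Epi}}
\newcommand{\Ob}{\mathsf{Ob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lp}[1]{{}^{\perp}(#1)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\title[Amalgamating abelian model structures]
{Amalgamating abelian model structures over diagrams of abelian categories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di, Li, Liang and Yu proved two theorems that amalgamate a compatible family of
Hovey triples into a Hovey triple in the category of representations over a
diagram of Grothendieck categories. One treats cofibrantly generated triples over
any index category, and the other arbitrary triples over a left rooted quiver.
We give one elementary proof of both, by iterating a single pushout. The same
proof weakens the exactness assumption on the diagram and extends the second
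theorem to all direct categories.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\noindent
In this paper $\cI$ is a skeletal small category and $\D$ is an $\cI$-diagram of
Grothendieck categories $\D_i$, whose transition functors $\D_\alpha$ are right
exact and preserve small coproducts. We call $\D$ \emph{exact} if all $\D_\alpha$
are exact. No projective objects are assumed to exist. The category of
representations over $\D$ is written $\Rep$. For a family $\cS=\{\cS_i\}$ of
subcategories of the $\D_i$, the representations $M$ with $M_i\in\cS_i$ for all
$i$ form the subcategory $\Rep_{\cS}$. The family is \emph{compatible} if
$\D_\alpha(\cS_i)\subseteq\cS_j$ for all $\alpha\colon i\to j$.

Hovey \cite{Ho02} showed that an abelian model structure is encoded by its classes
of cofibrant, trivial and fibrant objects, which form a \emph{Hovey triple}. Fix a
Hovey triple $(\cQ_i,\cW_i,\cR_i)$ in each $\D_i$, and put
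$\tQ_i=\cQ_i\cap\cW_i$ and $\tR_i=\cW_i\cap\cR_i$. When do these local triples
give a Hovey triple in $\Rep$? The main results of Di, Li, Liang and Yu
\cite[Theorems 3.9 and 4.12]{DLLY2} are the following two answers.

\begin{intthm}\label{A}
Let $\D$ be exact and let $\cQ$ and $\tQ$ be compatible. If all the local triples
are cofibrantly generated (and hereditary), then
$(\lp{\Rep_{\tR}},\,\Rep_{\cW},\,\Rep_{\cR})$ is a cofibrantly generated (and
hereditary) Hovey triple in $\Rep$.
\end{intthm}

\begin{intthm}\label{B}
Let $\D$ be exact and let $\cQ$ and $\tQ$ be compatible. If $\cI$ is the path
category of a left rooted quiver, then $(\Phi(\cQ),\,\Rep_{\cW},\,\Rep_{\cR})$ is
a Hovey triple in $\Rep$. It is hereditary if all the local triples are.
\end{intthm}

Here $\Phi(\cQ)$ consists of those $M$ for which, at each vertex $j$, the morphism
$\coprod_{a\colon i\to j}\D_a(M_i)\to M_j$ given by the arrows $a$ ending at $j$
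is monic with cokernel in $\cQ_j$.

The proofs in \cite{DLLY2} start from two different existence theorems for model
structures, due to H\"uttemann and R\"ondigs
\cite[Theorems 3.4.5 and 3.2.13]{HR08}. The resulting structures are shown to be
abelian and are then translated into Hovey triples. This route was chosen to avoid
proving directly that the induced cotorsion pairs are complete. Related work also
divides into two methods. For cofibrantly generated structures one uses transfer
along an adjunction; see Dalezios and Psaroudakis \cite[Section 5]{DP}. For rooted
or Reedy shapes one builds approximations degree by degree; see
\cite{Od,DLLX} for trivial diagrams over quivers, and \cite{DS,DLL} for linear
Reedy categories.

We prove completeness directly, with one construction for both theorems. Given a
representation, we choose an approximation sequence for each of its components,
apply the free functor, push out along the counit, and repeat. Components that
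already lie in the desired class get the trivial approximation. At an object $j$
the result lies in the desired class for either of two reasons: the triple at $j$
is cofibrantly generated, or the process stops at $j$. It stops whenever $j$ is
\emph{rooted}, meaning that there is no infinite chain
$\cdots\to\bullet\to\bullet\to j$ of non-identity morphisms. This gives the
following result; see Theorems \ref{main} and \ref{direct}.

\begin{intthm}\label{C}
Assume that every $\D_\alpha$ preserves cofibrations and trivial cofibrations, and
that the triple at $j$ is cofibrantly generated whenever $j$ is not rooted. Then
\[
(\lp{\Rep_{\tR}},\,\Rep_{\cW},\,\Rep_{\cR})
\]
is a Hovey triple in $\Rep$. It is hereditary (resp., cofibrantly generated) if
all the local triples are. If every object of $\cI$ is rooted, then
$\lp{\Rep_{\tR}}=\Phi(\cQ)$.
\end{intthm}

Theorems \ref{A} and \ref{B} are the two extreme cases of Theorem \ref{C}. The
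proof uses no existence theorem for model structures on diagrams and no
completeness theorem for cotorsion pairs. Latching objects appear only at the end,
to identify $\Phi(\cQ)$. As a by-product we settle the question in
\cite[Remark 4.10]{DLLY2}; see Remark \ref{question}. The Gorenstein applications
in \cite[Sections 5--7]{DLLY2} are not revisited.

The ingredients have earlier sources. The iteration is a variant of the small
object argument, as used by Eklof and Trlifaj \cite{ET}. Its closest precedent is
the construction of Positselski \cite{Po}, who iterates such a step to lift
hereditary cotorsion pairs along a ring homomorphism under finiteness or closure
conditions. We pass from one approximation sequence to the other by Salce's
argument \cite{Sa}, and compare the two cotorsion pairs by the usual retract
argument. Section \ref{sec5} adapts the lifting induction of
\cite[Section 5.1]{Ho99} and the use of stalk representations by Holm and
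J{\o}rgensen \cite{HJ}. Our contribution is the observation that the iteration
stops by itself at rooted objects, so that Theorem \ref{B} needs no construction
of its own.

\section{Cotorsion pairs and abelian model structures}
\noindent
This section fixes terminology and records two classical facts about chains.
Let $\cB$ be a Grothendieck category.

\begin{ipg}\label{cot}\textbf{Cotorsion pairs.}
Orthogonal classes are taken with respect to $\Ext^1$. A \emph{cotorsion pair} in
$\cB$ is a pair $(\cX,\cY)$ with $\cX^\perp=\cY$ and $\cX={}^\perp\cY$. It is
\emph{complete} if each object $M$ fits into exact sequences
$0\to M\to Y\to X\to0$ and $0\to Y'\to X'\to M\to0$ with $X,X'\in\cX$ and
$Y,Y'\in\cY$. It is \emph{hereditary} if $\cX$ is closed under kernels of
epimorphisms and $\cY$ under cokernels of monomorphisms.

Write $\Mon(\cX)$ for the class of monomorphisms with cokernel in $\cX$, and
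$\Epi(\cY)$ for the class of epimorphisms with kernel in $\cY$. For a complete
cotorsion pair, $(\Mon(\cX),\Epi(\cY))$ is a weak factorization system; see
\cite{Ho02} or \cite[Theorem 5.13]{St}. That is, the two classes determine each
other by the lifting property, and every morphism is a composite $qg$ with
$g\in\Mon(\cX)$ and $q\in\Epi(\cY)$.
\end{ipg}

\begin{ipg}\label{hov}\textbf{Hovey triples.}
A class $\cW$ is \emph{thick} if it is closed under direct summands and has the
two-out-of-three property for short exact sequences. A \emph{Hovey triple}
$(\cQ,\cW,\cR)$ consists of classes such that $\cW$ is thick and both
$(\cQ,\cW\cap\cR)$ and $(\cQ\cap\cW,\cR)$ are complete cotorsion pairs. It is
\emph{hereditary} if both pairs are. In the associated model structure
\cite[Theorem 2.2]{Ho02}, where factorizations need not be functorial, the
cofibrations and trivial cofibrations are $\Mon(\cQ)$ and $\Mon(\cQ\cap\cW)$. The
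fibrations and trivial fibrations are $\Epi(\cR)$ and $\Epi(\cW\cap\cR)$.

Let $I^\Box$ denote the class of morphisms with the right lifting property against
$I$. The triple is \emph{cofibrantly generated} if $\Epi(\cW\cap\cR)=I^\Box$ and
$\Epi(\cR)=J^\Box$ for sets $I$ and $J$ that permit the small object argument.
The last condition means that the domains of the morphisms in each set are small
relative to the relative cell complexes built from that set.
\end{ipg}

A chain of subobjects $(C^\lambda)_{\lambda\le\kappa}$ is \emph{continuous} if
$C^\lambda=\bigcup_{\mu<\lambda}C^\mu$ at limit ordinals. If moreover $C^0=0$, we
say that $C^\kappa$ is \emph{filtered} by the objects $C^{\lambda+1}/C^\lambda$.
Part (a) below is Eklof's lemma (see \cite{ET}), and part (b) goes back to
Grothendieck \cite{Gr}.

\begin{lem}\label{chain}
Let $(C^\lambda)_{\lambda\le\kappa}$ be a continuous chain in $\cB$.
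\begin{enumerate}
\item[(a)] If $C^0=0$ and $\Ext^1(C^{\lambda+1}/C^\lambda,Y)=0$ for all
$\lambda<\kappa$, then $\Ext^1(C^\kappa,Y)=0$. In particular, ${}^\perp Y$ is
closed under coproducts.
\item[(b)] If the cofinality of $\kappa$ is infinite and exceeds the number of
subobjects of $A$, then each morphism $A\to C^\kappa$ factors through some
$C^\lambda$ with $\lambda<\kappa$. Thus every object is small relative to
monomorphisms.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\cB$ satisfies AB5, the preimages of the $C^\lambda$ under any morphism to
$C^\kappa$ form a continuous chain.

(a). Given an extension $0\to Y\to E\to C^\kappa\to0$, let $E^\lambda$ be the
preimage of $C^\lambda$. The identity of $Y=E^0$ extends step by step to
compatible morphisms $E^\lambda\to Y$, because
$\Ext^1(E^{\lambda+1}/E^\lambda,Y)=0$. So the extension splits.

(b). The preimages in $A$ of the $C^\lambda$ with $\lambda<\kappa$ have union $A$,
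and they are eventually constant by the assumption on $\kappa$.
\end{proof}

\section{Representations over diagrams of abelian categories}
\noindent
Here we recall the category $\Rep$ and its free objects; see also \cite{DLLY1}.

\begin{ipg}\textbf{Representations.}
The diagram $\D$ is a pseudo-functor on $\cI$. We omit its coherence isomorphisms
$\D_\beta\D_\alpha\cong\D_{\beta\alpha}$ and $\D_{e_i}\cong\id$ from the notation,
where $e_i$ is the identity of $i$. A \emph{representation} $M$ consists of
objects $M_i\in\D_i$ and morphisms $M_\alpha\colon\D_\alpha(M_i)\to M_j$ for
$\alpha\colon i\to j$, subject to $M_{e_i}=\id$ and
$M_{\beta\alpha}=M_\beta\circ\D_\beta(M_\alpha)$. A morphism $f\colon M\to N$ is a
family $(f_i)$ with $f_j\circ M_\alpha=N_\alpha\circ\D_\alpha(f_i)$.

Limits in $\Rep$ are computed componentwise, and so are colimits, since the
$\D_\alpha$ preserve them. Hence $\Rep$ is a bicomplete abelian category
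satisfying AB5. The forgetful functor
\[
U\colon\Rep\longrightarrow\cA:=\prod_{i\in\Ob(\cI)}\D_i
\]
is faithful and exact, and it preserves colimits.
\end{ipg}

\begin{ipg}\textbf{Free representations.}
For $A\in\cA$ define a representation $FA$ by
\begin{equation}\label{free}
(FA)_j=\coprod_{\theta\colon i\to j}\D_\theta(A_i),
\end{equation}
where $\theta$ runs over all morphisms with target $j$. The structure morphism for
$\alpha$ sends the summand $\theta$ identically to the summand $\alpha\theta$. Let
$\eta\colon A\to UFA$ be the inclusion of the summands $\theta=e_j$. A morphism
$f\colon A\to UM$ extends along $\eta$ to a unique morphism $FA\to M$, given on
the summand $\theta$ by $M_\theta\circ\D_\theta(f_i)$. So $F$ is left adjoint to
$U$, with unit $\eta$. As $U$ is faithful, $F$ sends a generator to a generator,
and thus $\Rep$ is a Grothendieck category. The restriction $F_i$ of $F$ to the
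factor $\D_i$ is left adjoint to $M\mapsto M_i$.
\end{ipg}

\begin{ipg}\label{rooted}\textbf{Rooted objects.}
Call $i$ a \emph{predecessor} of $j$ if there is a non-identity morphism
$i\to j$. Predecessors of a rooted object are rooted, and the predecessor relation
is well-founded on rooted objects, so we may argue by induction along it. All
objects are rooted precisely when $\cI$ is \emph{direct}, that is, when there is
an ordinal-valued degree that every non-identity morphism raises. A quiver is left
rooted if and only if it has no infinite chain of arrows
$\cdots\to\bullet\to\bullet$ \cite[Proposition 3.6]{EOT}, so its path category is
then direct.
\end{ipg}

\section{Induced cotorsion pairs in $\Rep$}
\noindent
The aim of this section is to lift a family of complete cotorsion pairs to $\Rep$.
The heart of the paper is Lemma \ref{key}.

\begin{nota}\label{setup}
For each $i$ let $(\cX_i,\cY_i)$ be a complete cotorsion pair in $\D_i$. Together
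they form a complete cotorsion pair $(\cX,\cY)$ in $\cA$. In this section we
assume:
\begin{enumerate}
\item[(H1)] $\D_\alpha(\Mon(\cX_i))\subseteq\Mon(\cX_j)$ for all
$\alpha\colon i\to j$.
\item[(H2)] For each non-rooted $j$ there is a set $S_j$ of morphisms in $\D_j$
such that $Y\in\cY_j$ if and only if $\Hom(u,Y)$ is surjective for all
$u\in S_j$.
\end{enumerate}
A representation is \emph{cellular} if it is filtered by representations $FX$ with
$X\in\cX$.
\end{nota}

\begin{lem}\label{cell}
Cellular representations lie in $\lp{\Rep_{\cY}}\cap\Rep_{\cX}$.
\end{lem}

\begin{proof}
By Lemma \ref{chain}(a), applied in $\Rep$ and in each $\D_j$, it suffices to treat
$FX$ with $X\in\cX$. Let $p\colon E\to FX$ be an epimorphism with kernel in
$\Rep_{\cY}$. Since $\Ext^1(X,U\ker p)=0$, the unit $X\to UFX$ lifts along $Up$.
The adjoint of a lift is a section of $p$. Hence $FX\in\lp{\Rep_{\cY}}$.
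Next, (H1) applied to $0\to X_i$ shows that each summand of $(FX)_j$ in
\eqref{free} lies in $\cX_j$. Hence $FX\in\Rep_{\cX}$.
\end{proof}

\begin{lem}\label{key}
Every representation $M$ fits into an exact sequence $0\to M\to N\to P\to0$ with
$N\in\Rep_{\cY}$ and $P$ cellular.
\end{lem}

\begin{proof}
Fix an infinite regular cardinal $\kappa$ that exceeds $|\Ob(\cI)|$ and the number
of subobjects of the domain of every morphism in the sets $S_j$. We build a
continuous chain $(M^\lambda)_{\lambda\le\kappa}$ with $M^0=M$, taking colimits at
limit ordinals. Given $M^\lambda$, choose an exact sequence
$0\to UM^\lambda\to Y^\lambda\to X^\lambda\to0$ in $\cA$ with $Y^\lambda\in\cY$
and $X^\lambda\in\cX$, subject to the rule
\[
X^\lambda_i=0\quad\text{whenever}\quad M^\lambda_i\in\cY_i. \tag{$*$}
\]
The right exact functor $F$ keeps this sequence exact, by \eqref{free}, (H1) and
the exactness of coproducts. Push the resulting sequence out along the counit
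$FUM^\lambda\to M^\lambda$ to get
\[
0\to M^\lambda\to M^{\lambda+1}\to FX^\lambda\to0 .
\]
By adjunction, the pushout diagram gives a commutative diagram with exact rows
\begin{equation}\label{step}
\vcenter{\xymatrix{
0\ar[r] & UM^\lambda\ar[r]\ar@{=}[d] & Y^\lambda\ar[r]\ar[d]
  & X^\lambda\ar[r]\ar[d]^{\eta} & 0\\
0\ar[r] & UM^\lambda\ar[r] & UM^{\lambda+1}\ar[r] & UFX^\lambda\ar[r] & 0.
}}
\end{equation}
Put $N=M^\kappa$. Then $N/M$ is filtered by the $FX^\lambda$, so it is cellular.
It remains to show that $N_j\in\cY_j$ for each $j$.

(1) Suppose that $j$ is not rooted. Let $u\colon A\to B$ be in $S_j$. By Lemma
\ref{chain}(b), any morphism $A\to N_j$ factors through some $M^\lambda_j$ with
$\lambda<\kappa$. By \eqref{step} it then factors through $Y^\lambda_j\in\cY_j$,
so it extends along $u$. Thus $N_j\in\cY_j$ by (H2).

(2) For rooted $j$, we show by induction that the chain
$(M^\lambda_j)_{\lambda<\kappa}$ is eventually constant with value in $\cY_j$. By
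the induction hypothesis, $(*)$ and the regularity of $\kappa$, there is
$\mu<\kappa$ such that $X^\lambda_i=0$ for all predecessors $i$ of $j$ and all
$\lambda\ge\mu$. For these $\lambda$, only the summand $\theta=e_j$ of
$(FX^\lambda)_j$ can be nonzero. Hence
\[
\eta_j\colon X^\lambda_j\longrightarrow(FX^\lambda)_j\cong
M^{\lambda+1}_j/M^\lambda_j
\]
is an isomorphism. For $\lambda=\mu$, the five lemma applied to \eqref{step} gives
$M^{\mu+1}_j\cong Y^\mu_j\in\cY_j$. From then on, $(*)$ forces $X^\lambda_j=0$, and
so $M^{\lambda+1}_j=M^\lambda_j$, at every step. By continuity the chain is
constant from $\mu+1$ on, and $N_j=M^{\mu+1}_j\in\cY_j$.
\end{proof}

\begin{prp}\label{pair}
The pair $(\lp{\Rep_{\cY}},\Rep_{\cY})$ is a complete cotorsion pair in $\Rep$. Its
left class consists of the direct summands of cellular representations, and is
contained in $\Rep_{\cX}$. It is hereditary if all $(\cX_i,\cY_i)$ are.
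\end{prp}

\begin{proof}
Let $M$ be a representation. Choose an epimorphism $X\to UM$ with $X\in\cX$. Its
adjoint $FX\to M$ is an epimorphism; let $K$ be its kernel. Take a sequence
$0\to K\to N\to P\to0$ as in Lemma \ref{key}, and let $P'$ be the pushout of
$FX\leftarrow K\to N$. Then $P'$ is an extension of $P$ by $FX$, hence cellular,
and there is an exact sequence
\begin{equation}\label{cover}
0\to N\to P'\to M\to0\qquad\text{with } N\in\Rep_{\cY}.
\end{equation}
By Lemma \ref{cell}, this sequence and Lemma \ref{key} give both approximations of
$M$. If $M$ is right orthogonal to $\lp{\Rep_{\cY}}$, the sequence of Lemma
\ref{key} for $M$ splits, so $M\in\Rep_{\cY}$. If $M\in\lp{\Rep_{\cY}}$, then
\eqref{cover} splits, so $M$ is a summand of a cellular representation. Together
with Lemma \ref{cell}, this proves the first two assertions.

If all $(\cX_i,\cY_i)$ are hereditary, then $\Rep_{\cY}$ is closed under cokernels
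of monomorphisms. Being a right orthogonal class, it contains the injectives. By
dimension shifting, $\Ext^2$ vanishes on $\lp{\Rep_{\cY}}\times\Rep_{\cY}$. So
$\lp{\Rep_{\cY}}$ is closed under kernels of epimorphisms.
\end{proof}

\section{Induced abelian model structures on $\Rep$}
\noindent
We now apply Proposition \ref{pair} twice. Recall that $(\cQ_i,\cW_i,\cR_i)$ is a
Hovey triple in $\D_i$ for each $i$.

\begin{thm}\label{main}
Assume that every $\D_\alpha$ preserves cofibrations and trivial cofibrations, and
that $(\cQ_j,\cW_j,\cR_j)$ is cofibrantly generated for each non-rooted $j$. Then
\[
(\lp{\Rep_{\tR}},\,\Rep_{\cW},\,\Rep_{\cR})
\]
is a Hovey triple in $\Rep$. It is hereditary (resp., cofibrantly generated) if
all the local triples are.
\end{thm}

\begin{proof}
The families $(\cQ_i,\tR_i)$ and $(\tQ_i,\cR_i)$ satisfy (H1) by assumption. They
satisfy (H2) with $S_j$ the set of generating cofibrations and of generating
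trivial cofibrations, respectively. By Proposition \ref{pair}, $\Rep_{\tR}$ and
$\Rep_{\cR}$ are the right classes of complete cotorsion pairs, which are
hereditary if the local triples are. The class $\Rep_{\cW}$ is thick, and
$\Rep_{\cW}\cap\Rep_{\cR}=\Rep_{\tR}$. So we have a Hovey triple once we show that
\[
\lp{\Rep_{\cR}}=\lp{\Rep_{\tR}}\cap\Rep_{\cW}.
\]
The inclusion $\subseteq$ holds because $\Rep_{\tR}\subseteq\Rep_{\cR}$ and, by
Proposition \ref{pair}, $\lp{\Rep_{\cR}}\subseteq\Rep_{\tQ}\subseteq\Rep_{\cW}$.
Conversely, let $M$ belong to the right-hand side. Take an exact sequence
$0\to N\to P\to M\to0$ with $P\in\lp{\Rep_{\cR}}$ and $N\in\Rep_{\cR}$. Both $P$
and $M$ lie in $\Rep_{\cW}$, hence so does $N$. Thus $N\in\Rep_{\tR}$, the sequence
splits, and $M\in\lp{\Rep_{\cR}}$.

Finally, suppose that each local triple is cofibrantly generated, by sets $I_i$
and $J_i$. Put $I=\bigcup_iF_i(I_i)$ and $J=\bigcup_iF_i(J_i)$. By adjunction,
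$f\in I^\Box$ if and only if $f_i\in I_i^\Box=\Epi(\tR_i)$ for all $i$. Thus
$I^\Box=\Epi(\Rep_{\tR})$, and likewise $J^\Box=\Epi(\Rep_{\cR})$. Relative
$I$-cell and $J$-cell complexes are therefore cofibrations, and in particular
monomorphisms. By Lemma \ref{chain}(b), $I$ and $J$ permit the small object
argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
An exact functor $\D_\alpha$ sends a monomorphism with cokernel $C$ to a
monomorphism with cokernel $\D_\alpha(C)$. As $\cQ$ and $\tQ$ are compatible,
$\D_\alpha$ preserves cofibrations and trivial cofibrations. Now apply Theorem
\ref{main}.
\end{proof}

\section{A characterization of cofibrant objects in $\Rep$}\label{sec5}
\noindent
In this last section $\cI$ is direct. It remains to identify the class
$\lp{\Rep_{\tR}}$ with $\Phi(\cQ)$.

\begin{ipg}\textbf{Latching objects.}
For a representation $M$ and an object $j$, put
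\[
L_jM=\colim_{\theta\colon i\to j,\ \theta\ne e_j}\D_\theta(M_i).
\]
Thus a morphism $g\colon L_jM\to Z$ is a family
$g_\theta\colon\D_\theta(M_i)\to Z$, indexed by the non-identity morphisms
$\theta\colon i\to j$, such that
\begin{equation}\label{cocone}
g_{\theta\beta}=g_\theta\circ\D_\theta(M_\beta)
\quad\text{for all }\beta\text{ with target }i.
\end{equation}
The family $(M_\theta)$ defines $\varphi^M_j\colon L_jM\to M_j$. For a family $\cX$
of subcategories, set
\[
\Phi(\cX)=\{M\in\Rep\mid\varphi^M_j\in\Mon(\cX_j)\text{ for all }j\}.
\]
In a path category, each non-identity morphism has a unique last arrow. In that
case $L_jM=\coprod_a\D_a(M_i)$, where $a\colon i\to j$ runs over the arrows ending
at $j$, and we recover the definition in the introduction.
\end{ipg}

\begin{lem}\label{phi}
If $(\cX_i,\cY_i)$ is a complete cotorsion pair in $\D_i$ for each $i$, then
$\lp{\Rep_{\cY}}=\Phi(\cX)$.
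\end{lem}

\begin{proof}
Let $M\in\Phi(\cX)$, and let $p\colon E\to M$ be an epimorphism with kernel in
$\Rep_{\cY}$. We construct a section $s$ of $p$ by induction. Suppose that sections
$s_i$ of $p_i$, commuting with the structure morphisms, are given at all
predecessors $i$ of $j$. The family $E_\theta\circ\D_\theta(s_i)$ defines a morphism
$g\colon L_jM\to E_j$ with $p_jg=\varphi^M_j$. Since $\varphi^M_j\in\Mon(\cX_j)$
and $p_j\in\Epi(\cY_j)$, the lifting property in \ref{cot} gives $s_j$ with
$p_js_j=\id$ and $s_j\varphi^M_j=g$. The second equation says that $s_j$ commutes
with the structure morphisms into $j$. So $p$ splits, and $M\in\lp{\Rep_{\cY}}$.

Conversely, let $M\in\lp{\Rep_{\cY}}$ and fix $j$. By \ref{cot} we can write
$\varphi^M_j=qg$, with $g\colon L_jM\to Z$ in $\Mon(\cX_j)$ and
$q\colon Z\to M_j$ in $\Epi(\cY_j)$. We modify $M$ at $j$ only. Put $E_j=Z$ and
$p_j=q$, and put $E_i=M_i$ and $p_i=\id$ for $i\ne j$. For a non-identity morphism
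$\alpha\colon i\to k$, set
\[
E_\alpha=
\begin{cases}
g_\alpha & \text{if } k=j,\\
M_\alpha\circ\D_\alpha(p_i) & \text{if } k\ne j.
\end{cases}
\]
In both cases $p_k\circ E_\alpha=M_\alpha\circ\D_\alpha(p_i)$. This gives the
composition law for $E$ on composites with target different from $j$. On
composites with target $j$, the law is \eqref{cocone}, because $j$ is not a
predecessor of itself. So $p\colon E\to M$ is an epimorphism of representations.

The kernel of $p$ is $\ker q$ at $j$ and zero elsewhere, so it lies in
$\Rep_{\cY}$. Hence $p$ has a section $s$. Necessarily $s_i=\id$ for $i\ne j$, so
$s_j\varphi^M_j=g$ and $qs_j=\id$. Thus $\varphi^M_j$ is monic, and its cokernel is
a direct summand of the cokernel of $g$. That is, $\varphi^M_j\in\Mon(\cX_j)$.
\end{proof}

\begin{thm}\label{direct}
Let $\cI$ be direct, and assume that every $\D_\alpha$ preserves cofibrations and
trivial cofibrations. Then $(\Phi(\cQ),\,\Rep_{\cW},\,\Rep_{\cR})$ is a Hovey triple
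in $\Rep$, and $\Phi(\cQ)\cap\Rep_{\cW}=\Phi(\tQ)$. The triple is hereditary if all
the local triples are.
\end{thm}

\begin{proof}
Every object is rooted, so Theorem \ref{main} applies. By Lemma \ref{phi},
$\lp{\Rep_{\tR}}=\Phi(\cQ)$ and $\lp{\Rep_{\cR}}=\Phi(\tQ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \ref{rooted}, $\cI$ is direct. As in the proof of Theorem \ref{A}, every
$\D_\alpha$ preserves cofibrations and trivial cofibrations. Now apply Theorem
\ref{direct}.
\end{proof}

\begin{rmk}\label{question}
Over a direct category, H\"uttemann and R\"ondigs \cite[Theorem 3.2.13]{HR08}
construct a model structure whose fibrations and weak equivalences are defined
componentwise. In \cite[Remark 4.10]{DLLY2} it is asked whether this structure is
abelian whenever the local ones are, and it is suggested that this may fail. For
diagrams of Grothendieck categories it always holds. Indeed, that structure has the
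same fibrations and trivial fibrations as the abelian one in Theorem \ref{direct},
so the two coincide.
\end{rmk}

\end{document}
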